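\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
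\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Irr}{Irr}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\newtheorem*{eg}{Example}

\begin{document}

\title{Irregular connections and arbitrary quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every Nakajima quiver variety will be identified with a moduli space of connections on a trivial bundle over the Riemann sphere, having a single pole of order at most three with principal part in a fixed gauge orbit. No condition is placed on the quiver, the dimension vector or the parameters. These connections are reducible, and we describe an obstruction to using irreducible ones in general. We also realize many new quiver varieties, for instance those of the pentagon, as dense open parts of spaces of irreducible connections with fixed formal types.
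\end{abstract}

\maketitle

\section{Introduction}

The triangle and the square are the affine Dynkin diagrams of the fourth and fifth Painlev\'e equations, and their quiver varieties are moduli spaces of linear differential systems. It is natural to ask what happens for the pentagon, and then for a general graph.

Boalch \cite[Theorem 1]{B08} proved that quiver varieties of complete $k$-partite graphs, with a leg attached to each node, are moduli spaces $\cM^*$ of connections on a trivial bundle over $\IP^1$. One pole of order three suffices (see also \cite{B12}). This extended Crawley-Boevey's description of Fuchsian systems by star-shaped quivers \cite{CB03}. Hiroe and Yamakawa \cite{HY} proved the extension, proposed in \cite[Appendix C]{B08}, to one unramified pole of any order. Its central graphs are the \emph{fission graphs}: the nodes are polynomials $q_i$ without constant term, and $q_i,q_j$ are joined by $\deg(q_i-q_j)-1$ edges. For several unramified poles Hiroe \cite{H} embeds the moduli space into a quiver variety. Diagrams have also been attached to ramified poles \cite{BY}, but Dou\c{c}ot \cite{D} has shown that they include no new simply-laced graphs. In particular the pentagon is not among them.

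The first aim of this article is to remove all restrictions on the quiver. Let $G=\GL_n(\IC)$. The group $G_3=\GL_n(\IC[z]/z^3)$ acts by gauge transformations on principal parts
\[
\Bigl(\frac{A}{z^3}+\frac{B}{z^2}+\frac{C}{z}\Bigr)dz ,
\]
and this is its coadjoint action. Given an orbit $\cO$, let $\cZ(\cO)\subset\cO$ be the subvariety where $C=0$. Its points are the connections on the trivial bundle with principal part in $\cO$ at $z=0$ and no other pole. The moduli space is the complex symplectic quotient
\[
\cM^*(\cO)=\cO/\!\!/G=\Spec \IC[\cZ(\cO)]^G
\]
(cf.\ \cite{B01}). The spaces of \cite{B08} come from orbits containing a point at which $A$ and $B$ are commuting semisimple matrices. We allow all orbits.

\begin{thm}\label{thm: all}
Let $\cQ$ be any finite quiver, possibly with loops and multiple edges. Let $\bd\neq0$ be any dimension vector and let $\la$ be any parameters. Then there is an explicit coadjoint orbit $\cO$ of $\GL_n(\IC[z]/z^3)$, where
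\[
n=2\sum_i d_i+\sum_e\bigl(d_{t(e)}+4d_{h(e)}\bigr),
\]
such that $\cM^*(\cO)$ is isomorphic to the quiver variety $\cN_\cQ(\la,\bd)$, compatibly with the symplectic forms. Moreover the isomorphism classes of connections in $\cZ(\cO)$ are in bijection with the isomorphism classes of modules of dimension $\bd$ over the deformed preprojective algebra $\Pi^\la$.
\end{thm}

The order three is optimal. If the polar divisor has degree at most two, then the connection form is a constant matrix times a fixed one-form, and the moduli space has at most one point. It follows from the theorem that every symmetric Kac--Moody root system governs a family of spaces of connections: its roots decide which of them are nonempty \cite{CB01}, and its reflections give isomorphisms between them \cite{CBH}.

Theorem \ref{thm: all} differs from the result of \cite{B08} in two respects. Firstly, what is fixed is the gauge class of the principal part. For the nonresonant orbits of \cite{B08} this is the same as fixing the class of the whole formal connection under $G[[z]]$. For our orbits the class under $G(\!(z)\!)$ is constant on $\cZ(\cO)$, but the class under $G[[z]]$ is allowed to vary. Secondly, our connections are reducible, and they are not distinguished by their Stokes data.

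There is a reason for this. Suppose the nodes of a graph are irreducible connections and its edges count extensions with fixed formal types. Then its Cartan matrix has at most one negative eigenvalue (Proposition \ref{prop: sign}), which fails even for some trees.

Our second aim is to show that irreducible connections with fixed formal types nevertheless account for many more graphs than those above, if one asks for a dense open part of $\cM^*$. A \emph{code} is a finite set of distinct words of the same length. Its graph has the words as nodes, and two words which differ in $h$ positions are joined by $h-1$ edges. If $\Delta$ is a Dynkin diagram, write $\wh\Delta$ for the affine diagram, and $\Delta^{++}$ for $\wh\Delta$ with a leg of length one attached to an extending node.

\begin{thm}\label{thm: stable}
Suppose the graph underlying $\cQ$ is either
\begin{enumerate}
\item[a)] the graph of a code, with a leg of any length attached to each node, or
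\item[b)] $\wh\Delta$ or $\Delta^{++}$, for a connected subdiagram $\Delta$ of $E_8$.
\end{enumerate}
Then each stable quiver variety $\cN^\st_\cQ(\la,\bd)$ of positive dimension is isomorphic to a dense open subset of a moduli space of irreducible connections with fixed formal types on a trivial bundle over $\IP^1$. The poles may be taken to be simple and nonresonant, and the symplectic forms agree up to a constant factor.
\end{thm}

Part a) includes all fission graphs. It also includes \emph{every} graph without loops, once $N$ extra edges are added between each pair of nodes, for any large $N$. Part b) includes the polygons with at most eight sides. Ten of the eighteen simply-laced hyperbolic diagrams appear in \cite{B08}, and b) supplies seven more, leaving only $D_8^{++}$. Proposition \ref{prop: E8} shows that the bound $E_8$ is sharp for correspondences of this kind with Fuchsian systems. We do not know exactly which graphs satisfy the conclusion of Theorem \ref{thm: stable}.

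The proof of Theorem \ref{thm: all} combines several classical devices: shearing transformations, Pukanszky's description of a coadjoint orbit by means of a polarization, the relation between Riccati equations and invariant subspaces \cite{LR}, and the use of subspaces to prescribe an endomorphism algebra \cite{Br}. The mechanism behind Theorem \ref{thm: stable}b) is due to Crawley-Boevey, who related perpendicular categories to deformed preprojective algebras and to connections in \cite{CB99,CB11}.

\medskip
{\bf Note:} Our conventions for quiver varieties, and the standard facts about them that we use, are collected in the appendix.

\section{Connections on trivial bundles}\label{sec: conn}

Let $W$ be a finite dimensional complex vector space, and put $G=\GL(W)$ and $\g=\End(W)$. Dropping $dz$, a principal part is an element of $\g(\!(z)\!)/\g[[z]]$. It is paired with $\g[[z]]$ by $\langle\cA,X\rangle=\Res\tr(\cA X)dz$. The gauge group $K=G[[z]]$ acts on principal parts by conjugation, since $dg\,g^{-1}$ has no pole.

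The symplectic form of the orbit of $\cA$ pulls back to $-d\langle\cA,g^{-1}dg\rangle$ on the group. Suppose $\cL$ is the orbit of $\cA$ under a subgroup on whose Lie algebra $\cA$ is a character. Then the pullback of the symplectic form along $(g,\cB)\mapsto g\cB g^{-1}$, for $\cB\in\cL$, is
\begin{equation}\label{eq: form}
-d\langle\cB,g^{-1}dg\rangle .
\end{equation}
Indeed, if $\cB=q\cA q^{-1}$ with $q$ in the subgroup, then $\langle\cA,(gq)^{-1}d(gq)\rangle$ is the sum of $\langle\cB,g^{-1}dg\rangle$ and the closed form $\langle\cA,q^{-1}dq\rangle$.

Now choose two elements $c,\La^0\in\g$ and a subspace $E\subset W$. Let $P\subset G$ be the stabiliser of $E$, with Lie algebra $\fp$ and nilradical $\fn=\Hom(W/E,E)$. Let $\g_c$ be the centraliser of $c$ and put
\[
\fa=\g_c\cap\fp .
\]
This is an associative algebra, whose group of units will be denoted $\sA$. The group $\sA$ acts on the affine variety
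\[
Y=\{S\subset W \mid W=E\oplus S,\ cS\subset S\}
\]
of invariant complements to $E$. We make three assumptions:
\begin{enumerate}
\item[(i)] $\g_c\cap\fn=0$;
\item[(ii)] the functional $\chi(a)=\tr(\La^0a)$ on $\fa$ vanishes on $[\fa,\fa]$;
\item[(iii)] $Y$ is smooth, and $T_SY$ is the space of all linear maps $S\to W/S$ commuting with $c$.
\end{enumerate}
Let $\mu_Y:T^*Y\to\fa^*$ be the moment map, which evaluates a covector on the vector fields of the action.

Fix a complement $S_0$ to $E$. Then $\g=\fn^-\oplus\fl\oplus\fn$, where $\fn^-=\Hom(E,S_0)$ and $\fl$ is the Lie algebra of $L=\GL(E)\times\GL(S_0)$. Write $X=X_-+X_\fl+X_+$ for the components of $X\in\g$. The shearing transformation $\sigma=1_E\oplus z1_{S_0}$ satisfies
\begin{equation}\label{eq: shear}
\sigma^{-1}X\sigma=z^{-1}X_-+X_\fl+zX_+ .
\end{equation}
Define $\cO$ to be the orbit of the principal part of
\begin{equation}\label{eq: orbit}
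\sigma^{-1}\Bigl(\frac{c}{z^2}+\frac{\La^0}{z}\Bigr)\sigma .
\end{equation}
By \eqref{eq: shear} the pole has order at most three, so $\cO$ is a coadjoint orbit of $G_3$.

\begin{prop}\label{prop: cot}
The $G$-orbits in $\cZ(\cO)$ are in bijection with the $\sA$-orbits in $\mu_Y^{-1}(\chi)$. This bijection induces an isomorphism
\[
\IC[\cZ(\cO)]^G\cong\IC[\mu_Y^{-1}(\chi)]^{\sA},
\]
and it matches the symplectic forms coming from $\cO$ and from $T^*Y$.
\end{prop}

To study $\cO$ we conjugate by $\sigma$. The group $K'=\sigma K\sigma^{-1}$ is the group of units of the ring
\[
\fk'=\sigma\g[[z]]\sigma^{-1}=z^{-1}\fn\oplus\fp\oplus z\g[[z]],
\]
and $\cO'=\sigma\cO\sigma^{-1}$ is the $K'$-orbit of $\cA=c/z^2+\La^0/z$ in $\g(\!(z)\!)/\fk'$. Consider the subgroup
\[
K_0=\{g\in G[[z]]\mid g(0)\in\sA\}\subset K'.
\]
By (ii), and since $\fa$ commutes with $c$, the element $\cA$ is a character of its Lie algebra. Let $\cL$ be the set of classes modulo $\fk'$ of the elements
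\[
\frac{c}{z^2}+\frac{\La}{z}+\Theta,\qquad \La\in\La^0+\fa^\perp,\quad\Theta\in\g ,
\]
where $\perp$ refers to the trace form. In such a class $\La$ is defined modulo $\fn$, and $\Theta$ modulo $\fp$.

\begin{lem}\label{lem: pol}
The $K_0$-orbit of $\cA$ is $\cL$, and the stabiliser of $\cA$ in $K'$ lies in $K_0$. Thus $\cO'=K'\times_{K_0}\cL$.
\end{lem}

\begin{proof}
Since $\g_c^\perp=[\g,c]$ and $\fp^\perp=\fn$, we have
\[
[\g,c]+\fn=\fa^\perp,\qquad [\g,c]+\fp=(\g_c\cap\fn)^\perp=\g .
\]
The connected group $\sA$ fixes $c$ and $\chi$, so $K_0$ preserves $\cL$. Conjugation by $1+zX$ adds $[X,c]$ to $\La$. By the first equality any point of $\cL$ can therefore be moved to one with $\La\equiv\La^0$ modulo $\fn$. Conjugation by $1+z^2X$ keeps $\La$ and adds $[X,c]$ to $\Theta$. By the second equality we can then arrange that $\Theta\in\fp$. Hence $K_0$ is transitive on $\cL$.

Suppose $g=z^{-1}g_{-1}+g_0+\cdots\in K'$ fixes $\cA$, where $g_{-1}\in\fn$ and $g_0\in\fp$. Then $g\cA-\cA g$ lies in $\fk'$, so it has at most a simple pole. Its coefficient of $z^{-3}$ is $[g_{-1},c]$, so $g_{-1}=0$ by (i). Its coefficient of $z^{-2}$ is then $[g_0,c]$, so $g_0\in\fa$. The same holds for $g^{-1}$, and thus $g\in K_0$.
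\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: cot}]
Let $J=\{g\in G[[z]]\mid g(0)\in P\}$, so that $K_0\subset J\subset K'$. Let $P^-=L\ltimes(1+\fn^-)$ be the stabiliser of $S_0$. By \eqref{eq: shear},
\[
\sigma^{-1}J\sigma=\{g\in K\mid g(0)\in P^-\}.
\]
By Lemma \ref{lem: pol} the orbit $\cO$ is therefore a $G$-equivariant bundle over $G/P^-$. The fibre over the base point is the conjugate by $\sigma^{-1}$ of
\[
J\times_{K_0}\cL=P\times_\sA\cL .
\]
So a point of this fibre is the principal part of $\sigma^{-1}(c'/z^2+\La/z+\Theta)\sigma$, where
\[
c'=pcp^{-1},\qquad p^{-1}\La p\in\La^0+\fa^\perp,
\]
and $p\in P$ is determined modulo $\sA$. This principal part is
\[
\frac{c'_-}{z^3}+\frac{c'_\fl+\La_-}{z^2}+\frac{c'_++\La_\fl+\Theta_-}{z}.
\]
The three terms of the residue lie in complementary subspaces. Hence the residue vanishes if and only if $c'S_0\subset S_0$, $\La_\fl=0$ and $\Theta_-=0$. Writing $\xi=\La_-$, we obtain
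\begin{equation}\label{eq: Z}
\cZ(\cO)=G\times_{P^-}(\wh\cZ/\sA),
\end{equation}
where
\[
\wh\cZ=\{(p,\xi)\in P\times\fn^-\mid p^{-1}S_0\in Y,\ \tr(p^{-1}\xi p\,a)=\chi(a)\ \text{for all } a\in\fa\}.
\]
The connection attached to $(p,\xi)$ is
\begin{equation}\label{eq: conn}
d-\Bigl(\frac{c'_-}{z^3}+\frac{c'_\fl+\xi}{z^2}\Bigr)dz .
\end{equation}
The group $\sA$ acts freely on $\wh\cZ$, by right multiplication on $p$. The action of $P^-$ lifts to a commuting action on $\wh\cZ$, which is read off from \eqref{eq: conn}:
\[
l\cdot(p,\xi)=(lp,\,l\xi l^{-1}),\qquad (1+X)\cdot(p,\xi)=(p,\,\xi+[X,c'])
\]
for $l\in L$ and $X\in\fn^-$.

Now put $S=p^{-1}S_0$ and $\xi'=p^{-1}\xi p\in\Hom(W/S,S)$. This identifies $\wh\cZ$ with the product of $L$ and the variety of pairs $(S,\xi')$ such that $S\in Y$ and $\tr(\xi'a)=\chi(a)$ for all $a\in\fa$. The trace pairing makes $\Hom(W/S,S)$ dual to $\Hom(S,W/S)$, so $\xi'$ restricts to a covector on $Y$. As $\sA$ preserves $Y$, the condition on $\xi'$ says exactly that this covector lies in $\mu_Y^{-1}(\chi)$. By (iii) the kernel of the restriction is $[\Hom(W/S,S),c]$, and $1+\fn^-$ acts on $\xi'$ by the translations in this subspace. Thus we have an $\sA$-equivariant map
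\[
\pi:\wh\cZ\to\mu_Y^{-1}(\chi)
\]
whose fibres are the $P^-$-orbits. It has a section, because a surjection of vector bundles on the affine variety $Y$ splits. Hence $\IC[\wh\cZ]^{P^-}=\IC[\mu_Y^{-1}(\chi)]$. Together with \eqref{eq: Z} this gives the bijection of orbits and the isomorphism of invariant rings.

Finally, by \eqref{eq: form} the symplectic form of $\cO$ pulls back to $-d\tr(\xi'p^{-1}dp)$ on $\wh\cZ$. The variation of $S=p^{-1}S_0$ is the map $S\to W/S$ induced by $-p^{-1}dp$. So this is also the pullback along $\pi$ of the differential of the Liouville form of $T^*Y$.
\end{proof}

\section{Relation to quivers}

Let $\cQ,\bd,\la$ be as in Theorem \ref{thm: all}, with vector spaces $V_i$ at the nodes and $H=\prod\GL(V_i)$. We will choose $c$ and $E$ so that $Y$ is the space of representations of $\cQ$.

For each node $i$ and each edge $e$ put
\[
W_i=V_i[\eps]/\eps^2,\qquad W_e=V_{t(e)}\oplus V_{h(e)},\qquad W'_e=V_{h(e)}[\eps]/\eps^3,
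\]
and let $W$ be the direct sum of all these spaces. Its dimension is the number $n$ of Theorem \ref{thm: all}. Choose pairwise distinct complex numbers $\gamma_i,\gamma_e,\gamma'_e$. Let $c$ act on the three kinds of summand by
\[
\gamma_i+\eps,\qquad\gamma_e,\qquad\gamma'_e+\eps
\]
respectively. Let $E\subset W$ consist of the vectors with components
\begin{equation}\label{eq: E}
v_i+\eps u_i\in W_i,\qquad (v_{t(e)},k_e)\in W_e,\qquad \eps k_e+\eps^2v_{h(e)}\in W'_e,
\end{equation}
for arbitrary $v_i,u_i\in V_i$ and $k_e\in V_{h(e)}$. Let $\La^0$ act by $\la_i/2$ on $W_i$ and by zero on the other summands.

The summands $W_e$ will carry the maps of a representation. The Jordan blocks tie together the different copies of each $V_i$, without creating any further invariant complements.

\begin{lem}\label{lem: Y}
The invariant complements to $E$ are the subspaces
\[
S_x=\bigoplus_e\operatorname{graph}(x_e)\oplus\bigoplus_eW'_e,\qquad x_e\in\Hom(V_{t(e)},V_{h(e)}).
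\]
Thus $Y=\Rep(\cQ,\bd)$. Assumption {\rm(iii)} holds.
\end{lem}

\begin{proof}
The summands of $W$ are the generalized eigenspaces of $c$. An invariant subspace $S$ is thus a direct sum of invariant subspaces $S_i\subset W_i$, $S_e\subset W_e$ and $S'_e\subset W'_e$. Suppose $S$ is a complement to $E$. A nonzero invariant subspace of $W_i$ meets $\eps V_i\subset E$ nontrivially, so $S_i=0$. Since $E$ maps to zero in $W'_e/\eps W'_e$, the space $S'_e$ maps onto this quotient, so $S'_e=W'_e$.

Modulo $\bigoplus W'_e$, the subspace $E$ is the kernel of the surjection
\[
\bigl(v_i+\eps u_i;\ (s_e,k_e)\bigr)\longmapsto (s_e-v_{t(e)})\in\bigoplus_eV_{t(e)} .
\]
So a subspace with $S_i=0$ and $S'_e=W'_e$ is a complement exactly when each $S_e$ projects isomorphically onto $V_{t(e)}$. This proves the first claim. The only eigenvalues of $c$ that can occur in both $S$ and $W/S$ are the $\gamma_e$. The maps $S\to W/S$ commuting with $c$ therefore form the space $\bigoplus\Hom(S_e,W_e/S_e)$, which is $T_SY$.
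\end{proof}

\begin{lem}\label{lem: A}
We have $\fa=\h\oplus\fr$, where $\h=\prod\End(V_i)$ acts diagonally on all the copies of the $V_i$, and
\[
\fr=\bigoplus_i\eps\End(V_i)\oplus\bigoplus_e\eps^2\End(V_{h(e)})
\]
acts on the summands $W_i$ and $W'_e$. Assumptions {\rm(i)} and {\rm(ii)} hold.
\end{lem}

\begin{proof}
An endomorphism $a$ commuting with $c$ has components
\[
a_i+\eps b_i\ \text{ on }W_i,\qquad a_e\ \text{ on }W_e,\qquad f_e+\eps g_e+\eps^2b_e\ \text{ on }W'_e .
\]
Suppose $aE\subset E$. First apply $a$ to the vector \eqref{eq: E} in which only $k_e=k$ is nonzero. The result has components $a_e(0,k)\in W_e$ and $\eps f_ek+\eps^2g_ek\in W'_e$, and no others. Hence
\[
a_e(0,k)=(0,f_ek),\qquad g_e=0 .
\]
Next apply $a$ to a vector \eqref{eq: E} with $u=0$ and $k=0$. The result has components $a_iv_i+\eps b_iv_i$, $\ a_e(v_{t(e)},0)$ and $\eps^2f_ev_{h(e)}$. Hence
\[
a_e(v_{t(e)},0)=(a_{t(e)}v_{t(e)},0),\qquad f_e=a_{h(e)} .
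\]
So $a\in\h\oplus\fr$. Conversely it is clear that $\h\oplus\fr$ preserves $E$.

Suppose moreover that $a\in\fn$. Since $a$ kills $E$, and $E$ projects onto each $W_i$, we get $a_i=b_i=0$. The image of $a$ then lies in $E\cap\bigoplus W'_e=0$. This proves (i). Finally $\chi(a)=\sum\la_i\tr(a_i)$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: all}]
Let $\cO$ be the orbit \eqref{eq: orbit} for these data. By Lemma \ref{lem: A} we have $\sA=H\ltimes(1+\fr)$. The group $H$ acts on $Y=\Rep(\cQ,\bd)$ in the usual way. The algebra $\fr$ preserves every $S_x$, so $1+\fr$ acts trivially on $T^*Y$ and $\mu_Y$ vanishes on $\fr$. The character $\chi$ also vanishes on $\fr$, and it restricts to $\la$ on $\h$. Hence $\mu_Y^{-1}(\chi)$ is the variety $\mu^{-1}(\la)$ of $\Pi^\la$-modules, and its $\sA$-orbits are the $H$-orbits. Now apply Proposition \ref{prop: cot}.
\end{proof}

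\begin{rmk}
The connection attached to a module $(x,y)$ can be written down explicitly. Let $S_0$ be the complement given by $x=0$, and put $F=\bigoplus W_i\oplus\bigoplus V_{h(e)}$, with $V_{h(e)}\subset W_e$. Thus $W=F\oplus S_0$. Define $\phi_x:F\to S_0$ by
\[
\phi_x(v+\eps u,\,k)=\bigl(v_{t(e)};\ \eps(k_e+x_ev_{t(e)})+\eps^2v_{h(e)}\bigr),
\]
and regard $x_e,y_e$ as off-diagonal endomorphisms of $W_e$. The automorphism $\psi=(1+x)(1+\phi_x)$ of $W$ takes $F$ to $E$ and $S_0$ to $S_x$. It satisfies $\psi^{-1}c\psi=c+[c,\phi_x]$, and $\psi y\psi^{-1}$ restricts to the covector $y$ on $Y$. So \eqref{eq: conn} is isomorphic to
\[
d-\Bigl(\frac{[c,\phi_x]}{z^3}+\frac{c+y}{z^2}\Bigr)dz .
\]
In the coordinate $w=1/z$ this is a triangular polynomial system with constant diagonal. Since $d/dw+\gamma$ is surjective on $\IC[w]$ for every $\gamma\in\IC$, it is isomorphic over $\IC[w]$ to its diagonal part. Thus the meromorphic formal type and the Stokes data do not depend on $(x,y)$, as stated in the introduction. The moduli lie in the extension of the bundle across the pole.
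\end{rmk}

\begin{eg}
Take a polygon with $m$ sides and $\bd=(1,\ldots,1)$. For generic $\la$ with $\la\cdot\bd=0$ the quiver variety is an ALE space of type $A_{m-1}$. For every $m$ it is thus a moduli space of connections of rank $7m$ with one pole of order three.
\end{eg}

\section{Stable connections and quivers}

In this section we prove Theorem \ref{thm: stable} and then discuss its limits. We use Fuchsian systems $d-\sum_{p=1}^m A_p\,dw/(w-b_p)$, whose residue at infinity is $A_\infty=-\sum A_p$. Such a system is \emph{irreducible}, or stable, if the $A_p$ have no common invariant subspace other than zero and the whole space.

Multiplying all the residues by a generic constant makes them nonresonant and rescales the symplectic form. Fixing their adjoint orbits is then the same as fixing the formal types. Also, the moduli space of irreducible systems with fixed orbits is an irreducible variety, by (Q1) and (Q2) of the appendix. So it suffices to embed $\cN^\st_\cQ(\la,\bd)$ in such a space as an open subset.

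\subsection{Graphs of codes}

Let $w_i=(w_{i1},\ldots,w_{im})$, for $i\in I$, be distinct words. We may label the letters by integers.

\begin{eg}
Given polynomials $q_i$ without constant term, let the $p$th letter of $w_i$ record all the terms of $q_i$ of degree at least $p$. Then $w_i$ and $w_j$ differ in $\deg(q_i-q_j)$ positions, and we recover the fission graph.
\end{eg}

\begin{eg}
Words of length two give simply-laced graphs, in which $(a,b)$ and $(a',b')$ are joined when $a\ne a'$ and $b\neq b'$. The six words in $\{1,2\}\times\{1,2,3\}$ give the hexagon.
\end{eg}

\begin{eg}
Let $(B_{ij})$ be the adjacency matrix of any graph without loops. Put $M=\max B_{ij}$ and $T=\sum_{i<j}(M-B_{ij})$. For each pair $\{i,j\}$ take $M-B_{ij}$ positions at which $w_i$ and $w_j$ agree and no other two words agree. Add $r\ge1$ positions at which all the words differ. The graph of this code has $B_{ij}+N$ edges between $i$ and $j$, where $N=r+T-M-1$.
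\end{eg}

\subsection{Flags}

Choose vector spaces $V_i$, discarding any word for which $V_i=0$. Put $V=\bigoplus V_i$, $G=\GL(V)$ and $H=\prod\GL(V_i)$. For each position $p$ define
\[
\fu_p=\bigoplus_{w_{ip}<w_{jp}}\Hom(V_i,V_j)=\ff_p\oplus R_p ,
\]
where $\ff_p$ is the sum over those pairs of words which agree at all positions before $p$, and $R_p$ is the sum over the other pairs. Then $\fu=\bigoplus_p\ff_p$ is the block triangular nilpotent algebra for the lexicographic order on $I$. Put $U=1+\fu$.

The external direct sum $R=\bigoplus_pR_p$ contains one space of maps between $V_i$ and $V_j$ for each position, except the first, at which $w_i$ and $w_j$ differ. So $R$ is the space of representations of a quiver $\cQ_c$ whose graph is that of the code.

Let $\fu_p^-$ be the opposite of $\fu_p$, and let $P_p\subset G$ be the parabolic subgroup with unipotent radical $1+\fu_p^-$. Let $o_p$ be the base point of $G/P_p$.

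\begin{lem}\label{lem: flags}
The map
\[
U\times R\to\prod_pG/P_p,\qquad (u,x)\mapsto\bigl(u(1+x_p)o_p\bigr)_p
\]
is an $H$-equivariant open embedding.
\end{lem}

\begin{proof}
Put $U_p=1+\ff_p+\cdots+\ff_m$, so that $U_p=(1+\ff_p)\rtimes U_{p+1}$. We show by descending induction that the same formula defines an open embedding
\[
\Phi_p:U_p\times\prod_{q\ge p}R_q\to\prod_{q\ge p}G/P_q .
\]
There is nothing to prove for $p=m+1$. Write $u=fu'$ with $f\in1+\ff_p$ and $u'\in U_{p+1}$. The element $u'$ only mixes words with the same first $p$ letters, so it fixes $o_p$ and normalises $R_p$. Putting $x'_p=u'x_pu'^{-1}$ we get
\[
\Phi_p(u,x)=\bigl(f(1+x'_p)o_p,\ f\cdot\Phi_{p+1}(u',x_{p+1},\ldots,x_m)\bigr).
\]
As $\ff_p$ is a nilpotent algebra and $\ff_pR_p\subset R_p$, multiplication is an isomorphism $(1+\ff_p)\times(1+R_p)\to1+\fu_p$. So the first component identifies the pairs $(f,x'_p)$ with the big cell of $G/P_p$. The claim now follows from that for $\Phi_{p+1}$.
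\end{proof}

\subsection{Residues}

By (Q2), the legs and the parameters determine an adjoint orbit $\check\cO\subset\h$, and $\cN^\st_\cQ(\la,\bd)$ is the quotient by $H$ of the set of simple points of $\mu^{-1}(\check\cO)\subset T^*R$. Let $\mathcal C$ be the closure of $\check\cO$.

Choose a number $\xi_{pa}$ for each position $p$ and each letter $a$ occurring there. Take these numbers linearly independent over $\IQ$, modulo the rational span of the eigenvalues of $\check\cO$. Let $\xi_p\in\h$ act on $V_i$ by $\xi_{pw_{ip}}$, and put $\eta=\sum\xi_p$. The spectra of the different blocks of $\check\cO-\eta$ are disjoint, since the words are distinct. Consequently
\begin{align*}
G\cdot\xi_p&=G\times_{P_p}(\xi_p+\fu_p^-),\\
G\cdot(\mathcal C-\eta)&=G\times_{HU}(\mathcal C-\eta+\fu).
\end{align*}
These are closed subsets of $\End(V)$, and the projections to $G/P_p$ and $G/HU$ are given by flags of generalized eigenspaces.

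Let $\cZ$ be the affine variety of systems with $A_p\in G\cdot\xi_p$ and $A_\infty\in G\cdot(\mathcal C-\eta)$. It maps to the product of flag varieties
\[
\cF=G/HU\times\prod_pG/P_p .
\]
By Lemma \ref{lem: flags}, $\cF$ contains the affine open subset $\cF^\circ=G\times_HR$. Let $\cZ^\circ\subset\cZ$ be its preimage.

\begin{lem}\label{lem: open}
There is a $G$-equivariant isomorphism $\cZ^\circ\cong G\times_H\mu^{-1}(\mathcal C)$. It takes the systems with $A_\infty\in G\cdot(\check\cO-\eta)$ to $G\times_H\mu^{-1}(\check\cO)$, and it matches the symplectic forms.
\end{lem}

\begin{proof}
Fix $x\in R$ and put $g_p=1+x_p$. The tuples $(A_1,\ldots,A_m)$ with flags $g_po_p$ are those with $A_p\in g_p(\xi_p+\fu_p^-)g_p^{-1}$. They form an affine space modelled on the cotangent space of $\prod G/P_p$. By Lemma \ref{lem: flags} they correspond bijectively, and algebraically in $x$, to the pairs of functionals on $\fu$ and $R$ given by
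\[
u\mapsto\tr(A_\infty u),\qquad y:\dot x\mapsto-\sum_p\tr(A_p\dot x_pg_p^{-1}).
\]
The first functional vanishes if and only if $A_\infty\in\h+\fu$. So the tuples with this property are parametrized by $(x,y)\in T^*R$. By \eqref{eq: form} the sum of the symplectic forms of the orbits $G\cdot\xi_p$ restricts to the differential of the Liouville form.

An element $a\in\h$ moves $x$ by $\dot x_p=[a,g_p]$. Since $\tr(g_p^{-1}A_pg_p\,a)=\tr(\xi_pa)$, we find
\[
\tr\bigl(\mu(x,y)a\bigr)=\tr\bigl((A_\infty+\eta)a\bigr).
\]
Thus the component of $A_\infty$ in $\h$ is $\mu(x,y)-\eta$, which gives the first two claims. For the last, note that the symplectic form of $G\cdot(\check\cO-\eta)$ restricts on $\check\cO-\eta+\fu$ to the pullback of that of $\check\cO$.
\end{proof}

\subsection{Stability}

It remains to match simple representations with irreducible systems. This is where we use the independence of the $\xi_{pa}$.

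\begin{lem}\label{lem: sat}
A point of $\cZ$ lies in $\cZ^\circ$ if and only if the closed $G$-orbit in its orbit closure does.
\end{lem}

\begin{proof}
Let $V'$ be an invariant subspace of a system in $\cZ$. Let $n_{pa}$ be the multiplicity of $\xi_{pa}$ as an eigenvalue of $A_p$ on $V'$. Let $n_i$ be the total multiplicity on $V'$ of the eigenvalues of $A_\infty$ coming from the $i$th block. The traces of the residues on $V'$ sum to zero. Comparing the coefficients of $\xi_{pa}$ gives
\begin{equation}\label{eq: mult}
n_{pa}=\sum_{i\,:\,w_{ip}=a}n_i .
\end{equation}

Since $\cF^\circ$ is affine, its complement is a $G$-invariant divisor. This is the zero set of an invariant section $s$ of an equivariant line bundle on $\cF$. Any such bundle is a product of powers of the determinants of the graded pieces of the flags. Call the exponents $k_{pa}$ and $k_i$. The section $s$ is nonzero at the base point, so $H$ acts trivially on the fibre there. Hence
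\[
k_i+\sum_pk_{pw_{ip}}=0\qquad\text{for all } i.
\]
With \eqref{eq: mult} this gives $\sum k_{pa}n_{pa}+\sum k_in_i=0$ for every invariant subspace. If a one-parameter subgroup fixes a point of $\cZ$, its weight spaces are invariant subspaces. It therefore acts trivially on the fibre of the line bundle at that point.

By the Hilbert--Mumford theorem, any point of $\cZ$ has a limit in the closed orbit under some one-parameter subgroup. Pull back the line bundle along the resulting map $\IC\to\cZ$. The weight at the origin is zero, so the pullback is equivariantly trivial and $s$ becomes a constant. Thus $s$ vanishes at the point if and only if it vanishes at the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: stable}a)]
By Lemma \ref{lem: sat} an orbit is closed in $\cZ^\circ$ if and only if it is closed in $\cZ$. A system, or a representation of a doubled quiver, is irreducible exactly when its orbit is closed and its stabiliser consists of scalars. So Lemma \ref{lem: open} identifies $\cN^\st_\cQ(\la,\bd)$ with an open subset of the moduli space of irreducible systems with residues in $G\cdot\xi_1,\ldots,G\cdot\xi_m$ and $G\cdot(\check\cO-\eta)$.
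\end{proof}

\subsection{Affine and hyperbolic diagrams}

Let $\cQ$ be a quiver without oriented cycles, and let $T$ be an indecomposable representation with $\Ext^1(T,T)=0$. Let $T^\perp$ be the category of representations $M$ with $\Hom(T,M)=\Ext^1(T,M)=0$. We recall two facts.

1) There is a quiver $\cQ'$ without oriented cycles, with one node fewer than $\cQ$, and an exact equivalence $\Phi$ from the category of representations of $\cQ'$ to $T^\perp$. The induced map $\iota$ on dimension vectors is injective and preserves the Euler form \cite{GL,S}.

2) An affine quiver has a tubular type, which lists the ranks of its exceptional tubes. It has the form $(1,q,r)$ for $\wh A_{q+r-1}$, $(2,2,r)$ for $\wh D_{r+2}$ and $(2,3,r)$ for $\wh E_{r+3}$. In each tube the dimension vectors of the simple regular representations sum to the minimal imaginary root $\delta$. If $T$ is simple regular in a tube of rank at least two, then $\cQ'$ is affine, and its type is obtained by lowering that rank by one \cite[\S10]{GL}.

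The next lemma is a version, for varieties, of the construction in \cite{CB99}.

\begin{lem}\label{lem: perp}
For any parameters $\la$ on $\cQ'$ there are parameters $\zeta$ on $\cQ$ such that, for every $\bd$, the variety $\cN^\st_{\cQ'}(\la,\bd)$ is symplectically isomorphic to an open subset of $\cN^\st_\cQ(\zeta,\iota\bd)$.
\end{lem}

\begin{proof}
Let $H'$ and $H$ be the groups for $\bd$ and $\iota\bd$. Being exact, $\Phi$ is the tensor product with a bimodule which is projective over $\IC\cQ'$. It therefore defines an embedding $H'\subset H$ and a morphism
\[
H\times_{H'}\Rep(\cQ',\bd)\to\Rep(\cQ,\iota\bd).
\]
By 1) this is a bijection onto the open set of representations lying in $T^\perp$. By Zariski's main theorem it is an open embedding. Pass to cotangent bundles. If $\zeta\circ\iota=\la$, then the part of $\mu^{-1}(\zeta)$ over this open set is $H\times_{H'}\mu^{-1}(\la)$, compatibly with the symplectic forms.

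Let $\theta$ be the linear function of dimension vectors given by $\dim\Hom(T,-)-\dim\Ext^1(T,-)$. It vanishes on the image of $\iota$. After adding a very general multiple of $\theta$ to $\zeta$, we may assume that $\zeta\cdot\beta=0$ implies $\theta(\beta)=0$ for all integral $\beta$.

Let $M$ be a $\Pi^\zeta$-module whose underlying representation lies in $T^\perp$, and let $N$ be a submodule. Taking traces gives $\zeta\cdot\dim N=0$, so $\theta(\dim N)=0$. Also $\Hom(T,N)=0$. Hence $N$, and therefore $M/N$, lie in $T^\perp$. Thus the semisimplification of $M$ stays in our open set, and an orbit which is closed in that set is closed in $\mu^{-1}(\zeta)$. As before, it follows that simple modules correspond to simple modules.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: stable}b)]
Let $\cQ$ be an orientation of $\Delta^{++}$ without oriented cycles. Call the extending node $0$ and the extra node $\infty$. Take a tube of $\wh\Delta$ of rank at least two. Since $\delta_0=1$, it contains a simple regular $T$ with $T_0=0$.

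View $T$ as a representation of $\cQ$. It vanishes at both ends of the extra edge, so membership of $T^\perp$ depends only on the restriction to $\wh\Delta$. The simple objects of $T^\perp$ are therefore the simple representation at $\infty$, together with the simple objects of the perpendicular category formed on $\wh\Delta$. By 2) the latter are the nodes of an affine diagram $\wh\Delta'$. Let $\beta_i$ be their dimension vectors. By 1), the node $\infty$ is joined to the node $i$ by $(\beta_i)_0$ edges.

The homogeneous tubes lie in $T^\perp$, so $\delta$ is in the image of $\iota$. It is positive, primitive and in the radical of the Cartan form of $\wh\Delta$. Hence $\delta=\sum\delta'_i\beta_i$, where $\delta'$ is the minimal imaginary root of $\wh\Delta'$. At the node $0$ this reads $\sum\delta'_i(\beta_i)_0=1$. So $\infty$ is joined to just one node, by a single edge, and that node is extending. In other words $\cQ'$ has type $\Delta'^{++}$.

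Start with $E_8^{++}$, of tubular type $(2,3,5)$, and repeat this step. We reach $\Delta^{++}$ for $\Delta=A_1,\ldots,A_7,D_4,\ldots,D_7,E_6,E_7,E_8$, which are all the connected subdiagrams of $E_8$. By Lemma \ref{lem: perp} their stable quiver varieties are open in those of the star $E_8^{++}$. When these have positive dimension the central node has nonzero dimension, so by (Q2) they are moduli spaces of irreducible Fuchsian systems. The case of $\wh\Delta$ follows by putting dimension zero at $\infty$.
\end{proof}

\subsection{Necessary conditions}

Finally we explain why Theorem \ref{thm: stable} has hypotheses on the graph, whereas Theorem \ref{thm: all} has none.

Let $F_i$ be pairwise non-isomorphic irreducible algebraic connections on $\IP^1\setminus D$, with arbitrary singularities along the finite set $D$. Put
\[
B_{ij}=\dim H^1\bigl(\IP^1,j_{!*}\mathcal{H}om(F_i,F_j)\bigr),
\]
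where $j_{!*}$ is the middle extension. The first order deformations of a connection $F$ with fixed formal types form the space $H^1(\IP^1,j_{!*}\mathcal{E}nd\,F)$ (see \cite[\S4]{BE}). For $F=\bigoplus V_i\otimes F_i$ this is the space of representations of the doubled quiver with adjacency matrix $B$. Fission graphs arise in this way, with $F_i=d-dq_i$. The following is a form of the Hodge index theorem.

\begin{prop}\label{prop: sign}
The Cartan matrix $2-B$ has at most one negative eigenvalue.
\end{prop}

\begin{proof}
Let $n_i$ be the rank of $F_i$. By Schur's lemma and duality, $H^0$ and $H^2$ have dimension one if $i=j$ and vanish otherwise. So the Euler--Poincar\'e formula \cite[\S2.9]{K} gives
\[
(2-B)_{ij}=(2-\#D)n_in_j+\sum_{p\in D}\bigl(h_p(i,j)-\Irr_p(i,j)\bigr).
\]
Here $h_p(i,j)$ is the dimension of the space of formal morphisms $F_i\to F_j$ at $p$. The irregularity $\Irr_p(i,j)$ is the sum of the slopes $\deg(q-q')$, where $q$ and $q'$ run through the $n_i$ and $n_j$ exponential factors of $F_i$ and $F_j$ at $p$. It suffices to show that $2-B$ is positive semidefinite on the hyperplane $\sum t_in_i=0$.

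An indecomposable formal connection is a simple one tensored with a unipotent Jordan block. Between two of these, with blocks of sizes $a$ and $b$, the morphisms have dimension $\min(a,b)$ if the simple factors agree, and vanish otherwise. Thus the matrix $h_p$ is positive semidefinite.

For $s>0$ the relation $\deg(q-q')<s$ is an equivalence relation. So the matrix $N_s$, whose $(i,j)$ entry counts the related pairs $(q,q')$, is positive semidefinite. For large $k$,
\[
-\Irr_p(i,j)=-k\,n_in_j+\int_0^kN_s(i,j)\,ds .
\]
The multiples of $n_in_j$ vanish on the hyperplane, and the result follows.
\end{proof}

\begin{eg}
Take two stars, each with five arms of length one, and join their centres to a new node. The two stars support orthogonal vectors of negative norm. So this tree does not arise from irreducible connections in the above way, although Theorem \ref{thm: all} applies to it.
\end{eg}

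At $\la=0$ the proof of Theorem \ref{thm: stable}b) gives simple modules for a star, one for each node of $\wh\Delta$ and one for its minimal imaginary root $\delta$. No other affine diagram has this property.

\begin{prop}\label{prop: E8}
Fix a star-shaped quiver and parameters $\zeta$. Suppose the Gram matrix of some vectors $\beta_i$ is the Cartan matrix of $\wh\Delta$. Suppose also that each $\beta_i$, and $\beta=\sum\delta_i\beta_i$, is the dimension vector of a simple $\Pi^\zeta$-module. Then $\Delta$ is a subdiagram of $E_8$.
\end{prop}

\begin{proof}
By (Q3) we may assume that the support of $\beta$ is an affine diagram. The reflection functors preserve simplicity, so the $\beta_i$ remain positive and are supported on that diagram. An affine subdiagram of a star is $\wh D_4,\wh E_6,\wh E_7$ or $\wh E_8$. Hence $\Delta$ has rank at most eight. Every connected simply-laced Dynkin diagram of rank at most seven is a subdiagram of $E_8$. If the rank is eight, then the $\beta_i$ span the root lattice of $\wh E_8$ over $\IQ$, so $\zeta$ vanishes on it. By (Q1) the real roots $\beta_i$ are then simple roots, and $\Delta=E_8$.
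\end{proof}

\appendix
\section{Quiver varieties}

Let $\cQ$ be a quiver with nodes $I$, and write $t(e)$ and $h(e)$ for the tail and head of an edge. Choose vector spaces $V_i$ of dimension $d_i$ and put
\[
\Rep(\cQ,\bd)=\bigoplus_e\Hom(V_{t(e)},V_{h(e)}),\qquad H=\prod_i\GL(V_i).
\]
A point of $T^*\Rep(\cQ,\bd)$ is a pair $(x,y)$ with $y_e\in\Hom(V_{h(e)},V_{t(e)})$. The symplectic form is the differential of the Liouville form $\sum\tr(y_e\,dx_e)$, and the moment map has components
\[
\mu_i(x,y)=\sum_{h(e)=i}x_ey_e-\sum_{t(e)=i}y_ex_e .
\]
For $\la\in\IC^I$, the $H$-orbits in $\mu^{-1}(\la)$ are the isomorphism classes of modules of dimension $\bd$ over the deformed preprojective algebra $\Pi^\la$ \cite{CBH}. The quiver variety \cite{N} is
\[
\cN_\cQ(\la,\bd)=\Spec\IC[\mu^{-1}(\la)]^H .
\]
As in \cite{B08}, the real parameters are zero and all spaces have their reduced structure. The simple modules form an open subset $\cN^\st_\cQ(\la,\bd)$. Up to isomorphism neither space depends on the orientation.

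Write $(\cdot,\cdot)$ for the bilinear form given by the Cartan matrix. We use the following results.

\begin{enumerate}
\item[(Q1)] \cite[Theorem 1.2]{CB01} There is a simple module of dimension $\bd$ if and only if $\bd$ is a positive root, $\la\cdot\bd=0$, and
\[
2-(\bd,\bd)>\sum_k\bigl(2-(\beta_k,\beta_k)\bigr)
\]
whenever $\bd$ is a sum of two or more positive roots $\beta_k$ with $\la\cdot\beta_k=0$. In that case $\mu^{-1}(\la)$ is irreducible.

\item[(Q2)] (\cite{CB03}; see also \cite{B08,B12,HY}.) Suppose $\cQ$ is obtained by attaching legs to a quiver $\cQ_c$, that $\bd$ is nonzero on $\cQ_c$, and that $\cN^\st_\cQ(\la,\bd)$ is nonempty. Then each leg determines an adjoint orbit at its point of attachment. The variety $\cN^\st_\cQ(\la,\bd)$ is the irreducible locus in the symplectic quotient of the product of $T^*\Rep(\cQ_c,\bd)$ and these orbits. In particular, if $\cQ_c$ is a single node one obtains the moduli spaces of irreducible Fuchsian systems with residues in fixed orbits, and every such space arises in this way.

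\item[(Q3)] (\cite[\S5]{CBH}, \cite[Theorem 5.8]{CB01}.) If there is no loop at $i$ and $\la_i\ne0$, there is an equivalence between modules over $\Pi^\la$ and modules over the algebra with reflected parameters. It acts on dimension vectors by the simple reflection at $i$. If $\beta$ is the dimension vector of a simple module and $(\beta,\beta)=0$, then a sequence of these equivalences takes $\beta$ into the fundamental region, where its support is an affine diagram.
\end{enumerate}

\end{document}
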